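\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Conjectures on the iterated divisor function]
{Conjectures of Erd\H os, K\'atai and Ivi\'c on the iterated divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of iterations of the divisor function needed to carry $n$ to $2$
is, on average over $n\le x$, asymptotic to the number of logarithms needed to carry $x$
below $1$. This proves a conjecture made by Erd\H os and K\'atai in 1969.
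We also disprove a conjecture of Ivi\'c on the mean value of $d(n+d(n))$.
\end{abstract}

\maketitle

\section{Introduction}

Write $d(n)$ for the number of positive divisors of $n$, and write $d_k$, $\log_k$ and
$\exp_k$ for the $k$-th iterates of $d$, $\log$ and $\exp$. Since $d(n)<n$ for $n\ge3$,
iteration carries every $n\ge 2$ to the fixed point $2$. Let $K(n)$ be the least $k\ge0$
with $d_k(n)\le2$. In 1969, Erd\H os and K\'atai \cite{EK1} found the maximal order of $K(n)$
by proving that
\be\label{EKmax}
0<\limsup_{n\to\infty}\frac{K(n)}{\log_3 n}<\infty .
\ee
For most $n$ the descent is much faster. Typically $d(n)$ is a small multiple of a power of $2$
with exponent near $\log_2 n$, so $d(d(n))$ has about the size of $\log_2 n$. Put
\[
M(x)=\frac1{\fl x}\sum_{n\le x}K(n),\qquad L(x)=\min\{k\ge0:\log_k x<1\}.
\]
Erd\H os and K\'atai closed their paper \cite[p.~274]{EK1} with the conjecture that $M(x)$
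``increases about like'' $L(x)$.

Earlier work on averages concerns a fixed number of iterations. Bellman and Shapiro \cite{BS}
conjectured that
\[
\sum_{n\le x}d_k(n)\sim c_k\,x\log_k x .
\]
This was proved for $k=2$ by Erd\H os \cite{E} and K\'atai \cite{K1}, for $k=3$ by
K\'atai \cite{K2}, and for $k=4$ by Erd\H os and K\'atai \cite{EK2}; see the survey \cite{I2}.
To estimate $M(x)$ one must follow an unbounded number of iterations, and we know of no published
upper bound better than the one implied by \eqref{EKmax}. We prove the conjecture in the
form of an asymptotic formula.

\begin{thm}\label{mean}
For large $x$ we have
\[
M(x)=L(x)+O\big(\log_2 L(x)\big).
\]
More precisely,
\[
\frac1{\fl x}\sum_{n\le x}|K(n)-L(x)|\le 3\log_2L(x)+O(1).
\]
\end{thm}

In particular, $K(n)$ has normal order $L(n)$. Every $x\ge1$ can be written as $\exp_j t$ with
$0\le t<1$ and $j=L(x)$. For almost every $t$ we can go as far as the constant term.

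\begin{thm}\label{law}
For almost every real $t$ there is a probability distribution $\nu_t$ on $\Z$, with finite
mean $\Psi(t)$, such that for $x=\exp_{2j}t$ and $j\to\infty$,
\[
\frac1x\#\{n\le x:K(n)=2j+k\}\to\nu_t(k)\quad(k\in\Z),\qquad M(x)=2j+\Psi(t)+o(1).
\]
Moreover, $\int_0^1|M(\exp_jt)-j|\,dt\ll1$ uniformly for $j\ge1$.
\end{thm}

Thus $M(x)-L(x)$ is bounded along almost every tower of exponentials. We do not know whether it is
bounded for all $x$; the obstacle is described after Lemma \ref{short}.

A second conjecture on composing $d$ with itself concerns
\[
S(x)=\sum_{n\le x}d(n+d(n)).
\]
In 1992, Ivi\'c \cite{I1} (see \cite[(2.7)]{I2}) conjectured that $S(x)=Bx\log x+O(x)$ for some
$B>0$. Here too the power of $2$ in $d(n)$ is decisive. For a proportion of roughly
$(\log x)^{-1/2}$ of the integers $n\le x$, this power divides $n$, and these integers
make the conjecture false.

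\begin{thm}\label{ivic}
There is a constant $B>0$ such that
\[
S(x)=Bx\log x+O\big(x(\log x)^{1/2}(\log_2x)^2\big).
\]
The error term is not $O(x(\log x)^\theta)$ for any $\theta<1/2$.
\end{thm}

The best earlier error term, due to K\'atai \cite{K3}, was $O(x\log x/\log_2x)$.

\section{Proof of Theorem \ref{mean}}

\noindent{\bf Notation and basic estimates.}
The letter $p$ denotes a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $\omega(n)$ counts the
distinct primes dividing $n$. Let
\[
f(n)=\prod_{p^a\|n,\ a\ge2}(a+1).
\]
We use Shiu's theorem \cite{Sh} in the following form. If $g$ is multiplicative with
$0\le g(n)\le d(n)^4$, if $y\ge2$, and if $I\subset(0,2y]$ is an interval of length
$H\ge\sqrt y$, then
\be\label{shiu}
\sum_{m\in I}g(m)\ll H\exp\Big(\sum_{p\le y}\frac{g(p)-1}p\Big),
\ee
with an absolute implied constant.

Write $d(n)=2^vu$ with $u$ odd, and put $\alpha(n)=d(u)$ and $\beta(n)=v+1$. Then
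$d_2(n)=\alpha(n)\beta(n)$. Define $T:\N^2\to\N^2$ by
\[
T(c,m)=(\alpha(cm),\beta(cm)),
\]
so that $d_{2j}(n)$ is the product of the coordinates of $T^j(1,n)$.

As in the classical work on $d_2$, $d_3$ and $d_4$ cited above, we split off a squarefree factor.
Let $\mathcal S_c$ be the set of $\ell\in\N$ such that $p^2\mid\ell$ whenever $p\mid\ell$ and
$p\nmid c$. Each $m$ is uniquely $\ell m^*$ with $\ell\in\mathcal S_c$ and $m^*$ squarefree and
coprime to $c\ell$. Since $d(cm)=d(c\ell)2^{\omega(m^*)}$,
\be\label{split}
\alpha(cm)=\alpha(c\ell),\qquad \beta(cm)=\beta(c\ell)+\omega(m^*).
\ee
With $D=d(c\ell)$ we have $2^{\omega(\ell)}\le D$ and $d(\ell)\le d(c)f(m)$. Hence
\be\label{small}
D\le d(c)^2f(m),\qquad \alpha(cm)\le d(D),\qquad |\beta(cm)-\omega(m)|\le1+2\log D.
\ee

We need an explicit form of the upper bound in \eqref{EKmax}.

\begin{lem}\label{max}
For $n\ge16$ we have $K(n)\le3\log_3n+O(1)$.
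\end{lem}

\begin{proof}
Buttkewitz, Elsholtz, Ford and Schlage-Puchta \cite[Theorem 1]{BEFS} showed that
$\log d_2(n)\ll\sqrt{\log n}/\log_2n$. Hence two applications of $d$ reduce $\log_2n$ by at least
half, as long as $n$ exceeds some constant. It remains to note that $2/\log2<3$.
\end{proof}

Call a measure $\mu$ on $\N^2$ \emph{$(y,w)$-flat} if there is an interval $I\subset(0,2y]$ of
length $H\ge\sqrt y$ such that $\mu$ is supported on $[1,e^w]\times I$ and
\[
\sum_c\mu(c,m)\le e^w/H\qquad\text{for every }m.
\]
The next lemma shows that $T$ preserves flatness with a very small loss in $w$.

\begin{lem}\label{flat}
Let $y$ and $w$ be sufficiently large, and let $\mu$ be $(y,w)$-flat. After removing a set of
pairs of $\mu$-measure at most $e^{-w}$, the following hold.

{\rm(a)} Every remaining pair satisfies $\alpha(cm)\le e^w$.

{\rm(b)} If $y':=\log_2y\ge w^3$, then the image under $T$ of the remaining measure is
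$(y',w+3\log w)$-flat, and is supported on pairs with second coordinate at least $y'/2$.
\end{lem}

\begin{proof}
We may discard $O(He^{-3w})$ values of $m\in I$, as the corresponding pairs have measure
$O(e^{-2w})$.

(a) By \eqref{shiu} with $g=f$, we may discard all $m$ with $f(m)>e^{3w}$. Then $D\le e^{5w}$ in
\eqref{small}. Since $d(D)\ll D^{1/6}$, we get
\be\label{near}
\alpha(cm)\le e^w,\qquad \beta(cm)=\omega(m)+O(w).
\ee

(b) Let $z=y^{1/(12w)}$, and let $r(m)$ be the product of the distinct primes $p\le z$ dividing $m$.
Applying \eqref{shiu} with $g(m)=r(m)^{1/\log z}$ and with $g(m)=\exp(\pm\omega(m)/\sqrt{y'})$ gives
\[
\sum_{m\in I}r(m)^{1/\log z}\ll H,\qquad
\sum_{m\in I}\exp\Big(\frac{|\omega(m)-y'|}{\sqrt{y'}}\Big)\ll H .
\]
We may therefore keep only those $m$ with
\[
r(m)\le y^{1/4},\qquad |\omega(m)-y'|\le3w\sqrt{y'} .
\]
By \eqref{near}, $\beta(cm)$ then lies in the interval $I'$ with centre $y'$ and length
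$H'=8w\sqrt{y'}$. As $y'\ge w^3$, we have $I'\subset[y'/2,2y']$.

For each $r\le y^{1/4}$, the upper bound sieve shows that the number of $m\in I$ with $r(m)=r$ is
\[
\ll\frac Hr\prod_{p\le z,\ p\nmid r}\Big(1-\frac1p\Big)\ll\frac H{\varphi(r)\log z}.
\]
Put $\lambda=\sum_{p\le z}1/(p-1)=\log_2z+O(1)\asymp y'$. For each $i\ge0$, the number of
retained $m$ with $\omega(r(m))=i$ is thus
\[
\ll\frac H{\log z}\cdot\frac{\lambda^i}{i!}\ll\frac H{\log z}\cdot\frac{e^\lambda}{\sqrt\lambda}
\ll\frac H{\sqrt{y'}}.
\]
An integer $m\le2y$ has $O(w)$ prime factors above $z$, so $\beta(cm)=\omega(r(m))+O(w)$.
Hence the retained pairs with any given value of $\beta(cm)$ have measure
\[
\ll\frac{e^w}H\cdot\frac{wH}{\sqrt{y'}}\ll\frac{w^2e^w}{H'} .
\]
For large $w$ this is at most $w^3e^w/H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $w$ be any integer exceeding a large absolute constant. Put
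\[
y_0=x,\quad w_0=w,\qquad y_{j+1}=\log_2y_j,\quad w_{j+1}=w_j+3\log w_j,
\]
stopping at the first index $J$ with $y_J<\exp_2(w_J^3)$. Then $L(x)=2J+L(y_J)$.
By induction, $w+j\le w_j\le(w+j)^2$, and so $w_J\le(w+L(x))^2$.

The uniform probability measure on the pairs $(1,n)$ with $n\le x$ is $(y_0,w_0)$-flat.
Apply Lemma \ref{flat} (b) $J$ times, and then Lemma \ref{flat} (a) once. The proportion of
integers $n\le x$ removed is at most $\sum_je^{-w_j}\ll e^{-w}$.

Let $n$ be one of the remaining integers, and let $(c,m)=T^J(1,n)$. If $J\ge1$ then
$cm\ge y_J/2>2$, so in all cases $K(n)=2J+K(cm)$. Also $cm\le2e^{w_J}y_J$,
$\alpha(cm)\le e^{w_J}$ and $\beta(cm)\le1+2\log(cm)$. Therefore $d_2(cm)\le\exp(2w_J^3)$, and
Lemma \ref{max} gives
\[
0\le K(n)-2J\le3\log_2w_J+O(1).
\]
On the other hand,
\[
0\le L(x)-2J=L(y_J)\le L(w_J)+3\le\log_2w_J+O(1).
\]
Hence there is an absolute constant $C$ such that
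\[
|K(n)-L(x)|\le3\log_2(L(x)+w)+C
\]
for all but $O(xe^{-w})$ integers $n\le x$. The right side grows by $O(1)$ when $w$ increases
by $1$, so summing over $w$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{law}}

We now follow the distribution of both coordinates of $T^j(1,n)$. The first behaves like a
Markov chain, with transition probabilities
\[
P(c,c')=\frac6{\pi^2}\sum_{\substack{\ell\in\mathcal S_c\\ \alpha(c\ell)=c'}}
\frac1\ell\prod_{p\mid c\ell}\Big(1+\frac1p\Big)^{-1}.
\]
The term indexed by $\ell$ is the density of the integers $m=\ell m^*$, and an Euler product shows
that $\sum_{c'}P(c,c')=1$. By \eqref{split}, $P(c,c')$ is therefore the density of the $m$ with
$\alpha(cm)=c'$. Let $\pi_r$ be the distribution of this chain after $r$ steps from the state $1$.

\begin{lem}\label{chain}
We have $\sum_{c'}P(c,c')c'^{\,4}\ll d(c)^8$. Also $\pi_r(c)\ll c^{-4}$ uniformly in $r$, and
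$\lim_{r\to\infty}\pi_r(c)$ exists for each $c$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{small} and from \eqref{shiu} with $g=f^4$. Its left side is
thus at most $c^4/2+O(1)$, so the fourth moments of the $\pi_r$ are bounded.

Given $c$, we can choose $\ell$ composed of primes dividing $c$ so that $d(c\ell)$ is a power
of $2$. Hence $P(c,1)>0$ for every $c$. The states accessible from $1$ therefore form an irreducible
aperiodic chain, and the last claim is the standard limit theorem for such chains.
\end{proof}

For a Dirichlet series $F(s)=\sum b(n)n^{-s}$, put $N(F)=\sum|b(n)|n^{-3/4}$. This norm is
submultiplicative. For $|z|\le2$ and $\rho\ll1$, expansion in powers of $p^{-s}$ gives
\be\label{euler}
N\big((1+\rho zp^{-s})(1-p^{-s})^z-1\big)\ll|\rho-1|p^{-3/4}+p^{-3/2}.
\ee
We use Selberg's theorem \cite[Theorem 7.18]{MV}: if $|z|=1$ and
$\sum a(n)n^{-s}=\zeta(s)^zF(s)$, then for $x\ge3$,
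\be\label{selberg}
\sum_{n\le x}a(n)=x(\log x)^{z-1}\Big(\frac{F(1)}{\Gamma(z)}+O\Big(\frac{N(F)}{\log x}\Big)\Big).
\ee

\begin{lem}\label{local}
Let $x$ be large, let $y=\log_2x$, and let $m$ be a uniformly distributed integer in $[1,x]$.
The distribution of $T(c,m)$ is within $O(cy^{-1/10})$, in total variation, of the distribution
giving mass $P(c,c')e^{-y}y^k/k!$ to $(c',k)$.
\end{lem}

\begin{proof}
By \eqref{split}, the sum of $z^{\beta(cm)}m^{-s}$ over all $m$ with $\alpha(cm)=c'$ is
$\zeta(s)^zF(s,z)$, where
\[
F(s,z)=\sum_{\substack{\ell\in\mathcal S_c\\ \alpha(c\ell)=c'}}\frac{z^{\beta(c\ell)}}{\ell^s}
\prod_{p\mid c\ell}(1-p^{-s})^z\prod_{p\nmid c\ell}(1+zp^{-s})(1-p^{-s})^z .
\]
For $|z|\le2$ we have $|z|^{\beta(c\ell)}\le2d(c\ell)$, so \eqref{euler} gives
\[
N(F)\ll\sum_{\ell\in\mathcal S_c}(c\ell)^{1/20}\ell^{-3/4}
\ll c^{1/20}\prod_{p\mid c}(1-p^{-7/10})^{-1}\ll c .
\]
Thus $F(1,z)$ is analytic and $O(c)$ for $|z|<2$, and $F(1,1)=P(c,c')$. For $|z|=1$,
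\eqref{selberg} now yields
\[
\frac1{\fl x}\sum_{\substack{m\le x\\ \alpha(cm)=c'}}z^{\beta(cm)}
=e^{y(z-1)}\Big(P(c,c')+O\Big(c|z-1|+\frac c{\log x}\Big)\Big).
\]
By Fourier inversion, the two distributions differ by $O(c/y)$ at each point $(c',k)$.
Sum this over the $O(y^{7/10})$ points with $c'\le y^{1/10}$ and $|k-y|\le y^{3/5}$.
By Lemma \ref{chain} and Chebyshev's inequality, the second distribution has mass $O(cy^{-1/10})$
outside this set, and hence so does the first.
\end{proof}

To iterate Lemma \ref{local}, we must replace the Poisson distribution by a uniform one. We do this
for most $y$ by extracting a prime factor of moderate size, an idea taken from Matom\"aki and
Radziwi\l\l{} \cite{MR}.

\begin{lem}\label{short}
Let $c\in\N$, and let $F,G:\N\to[0,1]$ satisfy $F(pn)=G(n)$ whenever $p\nmid2cn$. Then for large $Y$,
\[
\frac1Y\int_Y^{2Y}\bigg|e^{-y}\sum_{m\ge1}\frac{y^m}{m!}F(m)-\frac1{\fl y}\sum_{m\le y}F(m)\bigg|\,dy
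\ll\frac c{\sqrt{\log_2Y}}.
\]
\end{lem}

\begin{proof}
Let $\eta=Y^{-2/3}$ and $V=[\log(Y/\log Y),\log 3Y]$. Put
\[
A_F(v)=\frac1\eta\sum_{v<\log m\le v+\eta}\frac{F(m)}m .
\]
Define $g(v)$ in the same way, with $F$ replaced by the restriction of $G$ to $[Y^{4/5},Y]$.
Then $g\ll1$, $\|g\|_2^2\ll\log Y$, and the Fourier transform satisfies
$\widehat g(\xi)\ll(\log Y)/(\eta|\xi|)$.

Let $u_0=(\log Y)^{3/4}$ and $u_1=\frac1{10}\log Y$. Let $\mathcal P$ be the set of primes in
$[e^{u_0},e^{u_1}]$, and put $\lambda=\sum_{p\in\mathcal P}1/p\asymp\log_2Y$. For $v\in V$, the sum
$A_F(v)$ runs over an interval of length $H\ge Y^{1/4}$. Expanding the square gives Tur\'an's
inequality on this interval:
\[
\sum_m\big(\#\{p\in\mathcal P:p\mid m\}-\lambda\big)^2\ll H\lambda+Y^{1/5}\ll H\lambda .
\]
Apply the Cauchy--Schwarz inequality and write $m=pn$. The terms with $p\mid cn$ contribute
$O(c/\lambda)$, and so
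\be\label{TK}
A_F(v)=\frac1\lambda\sum_{p\in\mathcal P}\frac{g(v-\log p)}p+O(c\lambda^{-1/2})\qquad(v\in V).
\ee

Next, we have
\be\label{VK}
\sum_{p\in\mathcal P}p^{-1-i\xi}-\int_{u_0}^{u_1}e^{-i\xi u}\frac{du}u\ll(\log Y)^{-2}
\qquad(|\xi|\le Y^2).
\ee
For $|\xi|\le(\log Y)^3$ this follows by partial summation from the prime number theorem with its
classical error term. For larger $|\xi|$ the integral is $O(1/|\xi|)$, and the sum is
$\ll(\log Y)/|\xi|+(\log Y)^{-2}$ by the Vinogradov--Korobov zero-free region
\cite[Lemma 2]{MR}. The left side of \eqref{VK} is $O(\lambda)$ for all $\xi$. Put
\[
R(v)=\sum_{p\in\mathcal P}\frac{g(v-\log p)}p-\int_{u_0}^{u_1}g(v-u)\frac{du}u .
\]
By Plancherel's theorem,
\[
\|R\|_2^2\ll(\log Y)^{-3}+\frac{\lambda^2(\log Y)^2}{\eta^2Y^2}\ll(\log Y)^{-3},
\]
whence $\int_V|R(v)|\,dv\ll1/\log Y$. Since $g\ll1$, the integral in the definition of $R$ is a
Lipschitz function of $v$ with constant $O(1/u_0)$. It therefore varies by $O((\log Y)^{-1/2})$
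on $V$. By \eqref{TK}, there is a number $A_0\ll1$ such that
\be\label{const}
A_F(v)=A_0+O(c\lambda^{-1/2}+|R(v)|)\qquad(v\in V).
\ee

Up to $O(1/\log Y)$, each of the two means in the lemma has the form $\sum_mF(m)W_y(m)$. Here
$W_y(u)$ vanishes unless $\log u\in V$, and in that range it equals $e^{-y}y^{\fl u}/\fl u!$ or
$y^{-1}\mathbf 1_{u\le y}$, respectively. In both cases $W_y$ has total variation $O(Y^{-1/2})$, and
\[
\int W_y(u)\,du=1+O(1/\log Y),\qquad \int_Y^{2Y}W_y(u)\,dy\le1 .
\]
The bound on the variation gives
\[
\int W_y(u)A_F(\log u)\,du=\sum_m\frac{F(m)}{\eta m}\int_{me^{-\eta}}^mW_y(u)\,du
=\sum_mF(m)W_y(m)+O(Y^{-1/6}).
\]
By \eqref{const}, each mean is thus
$A_0+O\big(c\lambda^{-1/2}+\int W_y(u)|R(\log u)|\,du\big)$. The average of the last integral
over $Y\le y\le2Y$ is at most $3\int_V|R(v)|\,dv$, and the lemma follows.
\end{proof}

\begin{remark}
The average over $y$ is the only source of the exceptional set in Theorem \ref{law}. A version of
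Lemma \ref{short} for every $y$ would give cancellation of the M\"obius function in every window
of width about $\sqrt y$ around $y$. For comparison, \cite{MPPTW} obtains this for width
$y^{19/35+\varepsilon}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{law}]
On probability distributions on $\Z$ with finite mean we use the Wasserstein metric
\[
\|\nu-\nu'\|=\sum_{k\in\Z}\big|\nu((-\infty,k])-\nu'((-\infty,k])\big| .
\]
It is complete, and convergence in it implies convergence of the point masses and of the mean.
Also $\|\nu-\nu'\|\le\mathbb E|X-X'|$ whenever $X$ and $X'$ have distributions $\nu$ and $\nu'$.

Let $\nu_{c,y}$ be the distribution of $K(cm)$ for $m$ uniform in $[1,y]$. Let
$\widetilde\nu_{c,y}$ be its distribution for $m$ Poisson with mean $y$, where $K(0)=0$.
Let $\tau$ denote translation by $2$.

Take $x=\exp_2y$ in Lemma \ref{local}, and couple the two distributions there so that
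$T(c,m)=(c',k)$ and $k\ge3$ with probability $1-O(cy^{-1/10})$. On this event, $K(cm)=2+K(c'k)$.
By Lemmas \ref{max} and \ref{chain}, both $K(cm)$ and $K(c'k)$ have $L^2$ norm $O(c+\log y)$.
The Cauchy--Schwarz inequality gives
\be\label{stepA}
\Big\|\nu_{c,\exp_2y}-\sum_{c'}P(c,c')\,\tau\widetilde\nu_{c',y}\Big\|\ll c^2y^{-1/30}.
\ee

If $p\nmid2cn$ then $K(cpn)=1+K(2d(cn))$. So for each $k$, Lemma \ref{short} applies to the
indicator function of $\{m:K(cm)\le k\}$. For $m\le3Y$ we have $K(cm)\ll c+\log_3Y$, while the
Poisson values $m>3Y$ contribute $O(c/Y)$ to the distance when $y\le2Y$. Summing over $k$, we obtain
\be\label{stepB}
\frac1Y\int_Y^{2Y}\|\widetilde\nu_{c,y}-\nu_{c,y}\|\,dy\ll c^2(\log_2Y)^{-1/3}.
\ee
Put
\[
E(y)=\sum_{c\ge1}c^{-4}\Big\|\nu_{c,\exp_2y}-\sum_{c'}P(c,c')\,\tau\nu_{c',y}\Big\| .
\]
Lemma \ref{chain} gives $\sum_{c'}P(c,c')c'^{\,2}\ll c^2$. By \eqref{stepA} and \eqref{stepB},
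\be\label{Emean}
\int_Y^{2Y}E(y)\,dy\ll Y(\log_2Y)^{-1/3}.
\ee

Fix an interval $[a,b]$, and for $t\in[a,b]$ put $x_j=\exp_{2j}t$. Under the substitution $y=x_j$ we
have $dt=\rho(y)\,dy$ with $\rho$ positive and decreasing. By \eqref{Emean},
\[
\int_Y^{2Y}E(y)\rho(y)\,dy\ll(\log_2Y)^{-1/3}\int_{Y/2}^Y\rho(y)\,dy .
\]
Summing over dyadic ranges gives $\int_a^bE(x_j)\,dt\ll_{a,b}(\exp_{2j-2}a)^{-1/3}$ for
$j\ge j_0(a)$. Hence $\sum_{j\ge j_0}E(x_j)$ is integrable on $[a,b]$, and so is finite for almost
every $t$.

For $J>j\ge j_0$, the triangle inequality and the bound $\pi_r(c)\ll c^{-4}$ give
\be\label{tele}
\Big\|\tau^{-J}\nu_{1,x_J}-\sum_c\pi_{J-j}(c)\,\tau^{-j}\nu_{c,x_j}\Big\|\ll\sum_{i\ge j}E(x_i).
\ee
For fixed $j$, the distribution $\nu_{c,x_j}$ is supported on $[0,O(c)]$. The sum over $c$ in
\eqref{tele} therefore converges as $J\to\infty$, by Lemma \ref{chain}. Letting $j\to\infty$
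afterwards, we see that $\tau^{-J}\nu_{1,x_J}$ is a Cauchy sequence for almost every $t$. Its limit is
the required $\nu_t$.

Finally, take $[a,b]=[0,e]$ and $j=j_0$ in \eqref{tele}, and integrate over $t$. This gives
$\int_0^e|M(\exp_{2J}t)-2J|\,dt\ll1$. The last assertion of the theorem follows at once for even
indices, and by the substitution $t\mapsto e^t$ for odd indices.
\end{proof}

\section{Proof of Theorem \ref{ivic}}

We use a special case of a theorem of Drappeau and Topacogullari \cite[Theorem 1.2]{DT}.
Uniformly for multiplicative $g$ with $|g|\le1$ that are constant on the primes, and for
$1\le h\le(\log x)^5$,
\be\label{DT}
\sum_{n\le x}g(n)d(n+h)=2\sum_{n\le x}g(n)\sum_{\substack{q\le\sqrt n\\(q,n)=(q,h)}}
\frac1{\varphi(q/(q,h))}+O\Big(\frac x{(\log x)^6}\Big).
\ee
The local factors of the main term are
\[
W_p(a,b)=\Big(1-\frac1p\Big)(\min(a,b)+1)+\frac{\mathbf 1_{a=b}}{p-1},
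\qquad W(n)=\prod_pW_p\big(v_p(n),v_p(d(n))\big).
\]
We have $W_p(a,b)\le(\min(a,b)+1)\big(1+\frac1{p(p-1)}\big)$, and the odd part of $d(n)$
divides $f(n)$. Hence
\be\label{Wbound}
W(n)\ll d\big((n,d(n))\big)\le2f(n)^2 .
\ee

\begin{lem}\label{reduce}
We have $S(x)=\log x\sum_{n\le x}W(n)+O(x(\log_2x)^2)$.
\end{lem}

\begin{proof}
There are $O(x(\log x)^7H^{-3})$ integers $n\le x$ with $H<d(n)\le2H$, and on these the map
$n\mapsto n+d(n)$ is $O(H)$-to-one. By the Cauchy--Schwarz inequality and
$\sum_{m\le2x}d(m)^2\ll x(\log x)^3$, they contribute $O(x(\log x)^5/H)$ to $S(x)$. So the $n$ with
$d(n)>(\log x)^5$ contribute $O(x)$. As $W(n)\ll d(n)$, they also contribute $O(x)$ to the
asserted main term.

For each $h\le(\log x)^5$, apply \eqref{DT} with $g(n)=d(n)^{i\xi}$. Multiply by $h^{-i\xi}$, average
over $|\xi|\le X$, and let $X\to\infty$. This proves \eqref{DT} with $g$ replaced by the indicator
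function of $\{n:d(n)=h\}$. The errors sum to $O(x)$.

For $h=d(n)$, write the inner sum in \eqref{DT} as $\sum_{q\le\sqrt n}\rho(q)/q$. The function $\rho$
is multiplicative. With $j=v_p((n,h))$, we have $\rho(p^k)=p^k$ for $k\le j$. For $k>j$,
$\rho(p^k)$ is $p^{j+1}/(p-1)$ if $v_p(n)=v_p(h)$, and is $0$ otherwise. Put $\rho=1*\gamma$.
Then $\sum_r\gamma(r)/r=W(n)$, and
\[
2\sum_{q\le\sqrt n}\frac{\rho(q)}q=W(n)\log n+O\Big(\sum_r\frac{|\gamma(r)|\log2r}r\Big).
\]
Let $\eta=1/\log_2x$. The Euler factor at $p$ of $\sum_r|\gamma(r)|r^{\eta-1}$ is $1+O(p^{\eta-2})$ if
$p\nmid nh$, and is at most $(j+1)p^{j\eta}(1+p^{\eta-1})$ otherwise. Since $h^\eta\ll1$ and
$\omega(nh)\le\pi(2\log x)$, the error term is
\[
\ll\eta^{-1}d((n,h))\prod_{p\le2\log x}(1+p^{\eta-1})\ll f(n)^2(\log_2x)^2 .
\]
By \eqref{shiu}, $\sum_{n\le x}f(n)^2\ll x$. By \eqref{Wbound} and partial summation,
$\sum_{n\le x}W(n)\log(x/n)\ll x$. The lemma follows.
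\end{proof}

We now isolate the prime $2$. Write $n=2^{b-1}m$ with $m$ odd, so that $d(n)=b\,d(m)$. Put
\[
\kappa(m)=v_2(d(m)),\qquad V_b(m)=\prod_{p>2}W_p\big(v_p(m),v_p(b\,d(m))\big)\ll bf(m).
\]
Let $\psi(0)=1$, $\psi(j)=-j/2$ for $j>0$, and $\psi(j)=0$ for $j<0$. The definition of $W_2$ gives
\be\label{WU}
W(n)=\frac b2V_b(m)+U(n),\qquad U(n)=\psi\big(b-1-v_2(b)-\kappa(m)\big)V_b(m).
\ee

\begin{lem}\label{series}
For $|z|\le1$ and $\Re s>1$ we have
\[
\sum_{m\ \mathrm{odd}}\frac{V_b(m)z^{\kappa(m)}}{m^s}=\zeta(s)^zG_b(s,z),\qquad
G_b(s,z)=\sum_{r\mid b,\ r\ \mathrm{odd}}g_r(s,z).
\]
Here the $g_r$ are Dirichlet series in $s$, analytic in $z$ and independent of $b$, with
\[
\sum_{r\ \mathrm{odd}}r^{-1/2}\sup_{|z|\le1}N(g_r)<\infty .
\]
In particular $N(G_b)\ll b^{1/2}$. Also $G_b(1,z)\gg(\varphi(b)/b)^2$ for $\frac12\le z\le1$.
\end{lem}

\begin{proof}
Writing $m=\ell m^*$ with $\ell\in\mathcal S_1$, we find
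\be\label{Gb}
G_b(s,z)=(1-2^{-s})^z\sum_{\ell\in\mathcal S_1,\ \ell\ \mathrm{odd}}\frac{z^{\kappa(\ell)}}{\ell^s}
\prod_{p>2}\gamma_{p,\ell}(v_p(b)),
\ee
where, with $i=j+v_p(d(\ell))$,
\[
\gamma_{p,\ell}(j)=(1-p^{-s})^z\cdot
\begin{cases}W_p(v_p(\ell),i)&\text{if }p\mid\ell,\\
W_p(0,i)+W_p(1,i)zp^{-s}&\text{if }p\nmid\ell.\end{cases}
\]
The product in \eqref{Gb} equals
\[
\sum_{r\mid b,\ r\ \mathrm{odd}}\ \prod_{p^j\|r}\big(\gamma_{p,\ell}(j)-\gamma_{p,\ell}(j-1)\big)
\prod_{p\nmid2r}\gamma_{p,\ell}(0),
\]
and this defines $g_r$.

The following bounds are uniform for $|z|\le1$. If $p\nmid\ell d(\ell)$, then \eqref{euler} gives
$N(\gamma_{p,\ell}(0)-1)\ll p^{-3/2}$, and $N(\gamma_{p,\ell}(j)-1)\ll p^{-3/4}$ for all $j$.
For the other primes, $N(\gamma_{p,\ell}(j))\ll v_p(\ell)+1$. Thus, for some constant $C$,
\[
\sum_rr^{-1/2}\sup_{|z|\le1}N(g_r)\ll\prod_p\big(1+O(p^{-5/4})\big)
\sum_{\ell\in\mathcal S_1}\frac{d(\ell)C^{\omega(\ell d(\ell))}}{\ell^{3/4}}<\infty .
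\]
For $s=1$ and $\frac12\le z\le1$, all terms in \eqref{Gb} are positive, and
$\gamma_{p,1}(j)\ge(1-1/p)^2$. The term $\ell=1$ then gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ivic}, upper bound]
Lemma \ref{series} with $z=1$ shows that, for all $X>0$,
\[
\sum_{m\le X,\ m\ \mathrm{odd}}V_b(m)=G_b(1,1)X+O(b^{1/2}X^{3/4}).
\]
Put $B=\sum_{b\ge1}b2^{-b}G_b(1,1)$, which is positive. By Lemma \ref{reduce} and \eqref{WU},
\be\label{SU}
S(x)=Bx\log x+\log x\sum_{n\le x}U(n)+O(x(\log_2x)^2).
\ee
Since $|\psi(j)|\le2^j$, we have $U(n)\ll b2^b\cdot2^{-\kappa(m)}f(m)$. The function
$2^{-\kappa}f$ is multiplicative and equals $\frac12$ on the primes. By \eqref{shiu}, each
$b\le3\log_2x$ therefore contributes $O(bx/\sqrt{\log x})$ to $\sum_{n\le x}|U(n)|$. For larger $b$ we use
$U(n)\ll b^2f(m)$, and these $b$ contribute $O(x/\log x)$ in total. The asymptotic formula now follows
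from \eqref{SU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ivic}, lower bound]
Suppose that $S(x)=Bx\log x+O(x(\log x)^\theta)$ with $0<\theta<\frac12$. By \eqref{SU},
$\sum_{n\le x}U(n)\ll x(\log x)^{\theta-1}$. Partial summation gives
\be\label{hyp}
\sum_nU(n)n^{-s}\ll(s-1)^{-\theta}\qquad(1<s\le2).
\ee
Put
\[
Q(z)=\sum_j\psi(j)z^j=\frac{(1-2z)(2-z)}{2(1-z)^2},\qquad
R(z)=2Q(z)\sum_{b\ge1}(2z)^{-b}z^{v_2(b)}G_b(1,z).
\]
The function $R$ is analytic in the annulus $\frac12<|z|<1$. By \eqref{WU}, Lemma \ref{series} and
Cauchy's formula,
\[
\sum_n\frac{U(n)}{n^s}=\frac1{2\pi i}\oint_{|z|=3/4}Q(z)\zeta(s)^z
\sum_{b\ge1}2^{(1-b)s}z^{v_2(b)-b}G_b(s,z)\,dz .
\]
Here $|\zeta(s)^z|\ll(s-1)^{-3/4}$, and
$2^{(1-b)s}G_b(s,z)=2^{1-b}\big(G_b(1,z)+O(b^{3/2}(s-1))\big)$. So the right side is
$\Phi(\log\zeta(s))+O(1)$, where
\[
\Phi(y)=\frac1{2\pi i}\oint_{|z|=3/4}R(z)e^{yz}\,dz .
\]
By \eqref{hyp}, $\Phi(y)\ll e^{\theta y}$ for $y\ge0$.

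We now use the classical relation, due to Borel and P\'olya, between the growth of $\Phi$ and the
singularities of $R$. The Laplace transform $\int_0^\infty\Phi(y)e^{-yz}\,dy$ is analytic for
$\Re z>\theta$. For $\Re z>\frac34$ it equals $R_-(z)$, the sum of the negative powers in the Laurent
series of $R$. The function $R_-$ is analytic for $|z|>\frac12$, and $R-R_-$ is analytic for $|z|<1$.
It follows that $R(z)$ stays bounded as $z$ tends, within the annulus, to any point $z_0$ with
$|z_0|=\frac12$ and $\Re z_0>\theta$.

Take $z_0=\frac12\exp(2\pi i/2^k)$ with $k$ large, and put $z=z_0/t$ with $t\to1^-$. Writing $b=2^vrj$
with $r$ and $j$ odd, we have
\[
(1-t)R(z)=2Q(z)\sum_{r\ \mathrm{odd}}\sum_{v\ge0}g_r(1,z)z^v\cdot
(1-t)\sum_{j\ \mathrm{odd}}\Big(\frac t{2z_0}\Big)^{2^vrj}.
\]
With $q=2^vr$, the factor after the dot is at most $(1-t)t^q/(1-t^q)\le1/q$ in modulus. It tends to
$1/(2q)$ if $v\ge k$, to $-1/(2q)$ if $v=k-1$, and to $0$ if $v<k-1$. By dominated convergence,
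\be\label{pole}
\lim_{t\to1^-}(1-t)R(z_0/t)=2Q(z_0)\,G(z_0)\Big(\frac{z_0}2\Big)^{k-1}\frac{z_0-1}{2-z_0},
\qquad G(z)=\sum_{r\ \mathrm{odd}}\frac{g_r(1,z)}r .
\ee
The function $G$ is continuous, and $G(\frac12)$ is the mean value over $b$ of $G_b(1,\frac12)$, which
is positive by Lemma \ref{series}. So for large $k$ we have $G(z_0)\ne0$ and $\Re z_0>\theta$. Also
$Q(z_0)\ne0$, because $z_0\ne\frac12$. The limit \eqref{pole} is therefore nonzero, and $R$ is unbounded
near $z_0$. This contradiction completes the proof.
\end{proof}

\end{document}
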